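\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\sw}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}

\title{Rigorous Strong-Coupling Analysis of the SU(4) Tetramer Model:\\
Checkerboard Plateau and Continuous Onset of Population Imbalance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the SU(4) Heisenberg antiferromagnet on a square lattice of weakly coupled plaquettes, in a field $D$ that favors two of the four flavors. Linear flavor-wave theory predicts an SU(4)-singlet phase, a checkerboard solid and a resonating-valence-bond (RVB) phase, joined by direct first-order transitions. We prove that all three phases exist for small $J'/J$, and that neither of the two direct transitions takes place. Each is replaced by a window of width of order $J'^2/J$, in which flavor pairs move as quantum hard squares. We determine the four critical fields to second order, the outer two in closed form. The main result is that, at fixed small $J'/J$, the singlet and RVB phases end in continuous transitions. There the imbalance varies as $|D-D_c|\ln(1/|D-D_c|)$, with a prefactor fixed exactly by the mass of a pair.
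\end{abstract}

The magnetization process of weakly coupled spin clusters is usually described in terms of bosonic quasiparticles. In dimer compounds such as TlCuCl$_3$, they condense when the field closes the spin gap \cite{Nikuni}. If their repulsion dominates their kinetic energy, they can crystallize and produce a plateau \cite{Mila,Totsuka}. In two dimensions, the theory of the dilute Bose gas \cite{Schick} predicts that the magnetization rises linearly from the critical field, with a logarithmic correction \cite{SSS}.

Ultracold alkaline-earth-like atoms extend this setting to SU($N$) spins \cite{Taie}. Miyazaki, Marmorini, Furukawa, and Yamamoto \cite{MMFY} proposed an SU(4) counterpart of the dimer magnet, made of four-site plaquettes in a field that controls a population imbalance. Using a plaquette mean-field approximation and linear flavor-wave theory (LFWT), they found a checkerboard solid of SU(4) singlets and RVB plaquettes. In their phase diagram, first-order lines separate this solid from the singlet and RVB phases, and intermediate imbalances are phase separated. They also found flat bands at the mean-field boundaries and noted that corrections beyond LFWT would broaden them. Here we control these corrections to all orders and show that they change the phase diagram.

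Each site carries one of the flavors u, d, c, s, and the Hamiltonian is
\begin{equation}
H=J\sum_{\av{ij}\,\rm intra}\sw_{ij}+J'\sum_{\av{ij}\,\rm inter}\sw_{ij}-4DQ,
\qquad Q=\sum_xP_x .
\end{equation}
Here $\sw_{ij}$ exchanges two flavors, and the two sums run over the bonds within and between $2\times2$ plaquettes. The plaquettes $x$ form a torus of even side $L$, and $M=L^2$. The operator $P_x$ is one quarter of the number of u and d atoms on $x$ minus the number of c and s atoms. We set $J=1$ and $\lambda=J'/J$. The ground-state energy per plaquette for $L\to\infty$, $E_0(D)$, is concave, and the imbalance is $P=-E_0'(D)/4$. At a kink, statements about $P$ refer to both one-sided derivatives.

An isolated plaquette has a level crossing at $D=1/2$ between the SU(4) singlet $\ket S$, with $P_x=0$, and the RVB state $\ket R$ of u and d, with $P_x=1$. These states differ by a c--s pair, so no one-site operator connects them. This is why the corresponding LFWT band is flat. At second order, however, two parallel bonds can transfer the pair, with amplitude
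\begin{equation}
t=\lambda^2/8 .
\end{equation}
The repulsion between neighboring pairs is $\lambda/2\gg t$. We are therefore led to hard-core bosons with
\begin{equation}\label{K}
K_g=-\sum_{\av{xy}}(a_x^\dagger a_y+a_y^\dagger a_x)+g\sum_{x,\bm e}n_xn_{x+2\bm e},
\qquad N=\sum_xn_x ,
\end{equation}
where $\bm e$ runs over the two unit vectors. Restricting $K_g$ to configurations without adjacent particles defines the \emph{hard-square model}. Let $\cE_g(z)$ be the ground-state energy density of $K_g-zN$ in that model. Let $z_g$ be the smallest $z$ at which it equals the checkerboard value $g-z/2$. We show below that
\begin{equation}\label{zg}
4g\le z_g\le \tfrac83+6g .
\end{equation}

\begin{theorem}
There are constants $\lambda_0,C>0$ such that the following holds for $0<\lambda<\lambda_0$.

\emph{(i) Critical fields.} There are four fields, given up to $O(\lambda^3)$ by
\begin{equation}\label{fields}
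\begin{aligned}
D_1&=\frac12-\frac{157}{576}\lambda^2, &
D_2&=\frac12+\frac{18z_{2/3}-85}{576}\lambda^2,\\
D_3&=\frac12+\frac\lambda2+\frac{23-18z_0}{576}\lambda^2,\qquad &
D_4&=\frac12+\frac\lambda2+\frac{95}{576}\lambda^2,
\end{aligned}
\end{equation}
such that $P=0$ for $0\le D<D_1$, $P=1/2$ for $D_2<D<D_3$, and $P=1$ for $D>D_4$. In the window $(D_1,D_2)$ we have $0<P<1/2$, and in the window $(D_3,D_4)$ we have $1/2<P<1$.

\emph{(ii) Continuous transitions.} There are numbers $t_1,t_4=\lambda^2/8+O(\lambda^3)$ such that, at fixed $\lambda$,
\begin{equation}\label{law}
\lim_{D\downarrow D_1}\frac{P}{(D-D_1)|\ln(D-D_1)|}=\frac1{2\pi t_1},\qquad
\lim_{D\uparrow D_4}\frac{1-P}{(D_4-D)|\ln(D_4-D)|}=\frac1{2\pi t_4}.
\end{equation}

\emph{(iii) Excitations.} At $D_j$, $j=1,4$, the band of one pair excitation has width $\lambda^2+O(\lambda^3)$ and dispersion $t_j|k|^2+O(|k|^4)$ near $k=0$. States with an odd total number of c and s atoms lie at least $1-C\lambda$ above the ground state as $L\to\infty$.

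\emph{(iv) Solid order.} For $D_2<D<D_3$, any sequence of ground states and any lattice vector $\bm d$,
\begin{equation}\label{lro}
\limsup_{L\to\infty}\Big|\frac1M\sum_x\av{(2P_x-1)(2P_{x+\bm d}-1)}-(-1)^{d_1+d_2}\Big|\le C\lambda .
\end{equation}

\emph{(v) Equation of state.} Put $D=\frac12+(18z-85)\lambda^2/576$ and let $\lambda\to0$ at fixed $z$. Then $P\to-\cE_{2/3}'(z)$ whenever this derivative exists. Likewise, $1-P\to-\cE_0'(z)$ for $D=\frac12+\frac\lambda2+(23-18z)\lambda^2/576$.
\end{theorem}

The proof is given in the Supplementary Material. Second-order perturbation theory alone cannot establish (ii). Its remainder is $O(\lambda^3)$ per plaquette, whereas the energy gained near $D_1$ vanishes almost as $(D-D_1)^2$. We therefore construct a convergent unitary transformation that makes the singlet background and its one-pair band exact. The remaining interactions between pairs have no definite sign. An algebraic identity for hard-core bosons bounds them by the $k^4$ part of the kinetic energy, which does not affect the leading low-density behavior. The same construction, applied to the two checkerboards, yields the plateau.

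Equations (\ref{zg}) and (\ref{fields}) give, up to $O(\lambda)$,
\begin{equation}
\frac5{24}\le\frac{D_2-D_1}{\lambda^2}\le\frac13,\qquad
\frac18\le\frac{D_4-D_3}{\lambda^2}\le\frac5{24}.
\end{equation}
To first order in $\lambda$, the windows collapse onto the mean-field lines of Ref.~\cite{MMFY}. Although narrow in $D$, they account for the whole ranges $0<P<1/2$ and $1/2<P<1$. By (ii), neither the singlet phase nor the RVB phase coexists with a state of different $P$. The phase-separated regions PS1 and PS2 of Ref.~\cite{MMFY} are thus absent at small $\lambda$. The two windows are also inequivalent. A singlet is polarized by an RVB neighbor, and this energy gain is lost when a second RVB plaquette sits on its opposite side. This produces the repulsion $g=2/3$, which appears only in the lower window.

We now comment on related work. Kaneko, Goto, and Danshita \cite{Kaneko} studied this model at $D=0$ with tensor networks. They found the singlet phase up to $\lambda\approx0.85$ and left nonzero fields open. Henley and Zhang \cite{HZ} studied the hard-square model with $g=0$, where stripes compete with phase separation near half filling. A similarly constrained boson gas arises in the attractive SU(4) Hubbard model \cite{Wan}. The form of Eq.~(\ref{law}) is the one predicted for two-dimensional magnets in Ref.~\cite{SSS}, and our proof uses the theorem of Lieb and Yngvason \cite{LY} for the continuum Bose gas. Our results have three limitations. We give no numerical value for $\lambda_0$. We do not prove off-diagonal long-range order of the pairs. We also do not decide whether $P$ jumps at $D_2$, at $D_3$, or inside the windows.

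In conclusion, the singlet--RVB solid is a true ground state of the weakly coupled SU(4) tetramer model, but it is not reached directly from either neighboring phase. The imbalance first grows, and finally saturates, through a dilute gas of mobile flavor pairs. In a cold-atom experiment the populations are fixed, so $P$ is the control parameter. A slightly imbalanced sample at zero temperature should then contain this pair gas instead of domains of the solid.

\clearpage
\begin{center}{\Large Supplementary Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Throughout, $\lambda$ is sufficiently small. Constants $C$ may change from line to line and do not depend on $L$ or $\lambda$.

\section{SECOND-ORDER EFFECTIVE HAMILTONIAN}

Number the sites of a plaquette cyclically and let $h=\sw_{12}+\sw_{23}+\sw_{34}+\sw_{41}$. Up to a constant,
\begin{equation}
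H=H_0+\lambda V-4(D-\tfrac12)Q,\qquad H_0=\sum_x(h_x-2P_x+4),
\end{equation}
where $V$ is the sum of the interplaquette exchanges. The operator $h+\sw_{13}+\sw_{24}$ is a class sum of the permutation group. It equals $6,2,0,-2,-6$ in the representations $[4],[31],[22],[211],[1^4]$. The joint eigenvalues $(h;\sw_{13},\sw_{24})$ are therefore
\[
\begin{array}{lll}
{[4]}:\ (4;++), & [31]:\ (0;++),\ (2;\pm\mp), & [22]:\ (-2;++),\ (2;--),\\[2pt]
{[1^4]}:\ (-4;--), & [211]:\ (0;--),\ (-2;\pm\mp). &
\end{array}
\]
Note that $2-2P_x$ counts the c and s atoms, that $[211]$ requires three flavors, and that $[1^4]$ requires four. Hence $h_x-2P_x+4$ has nonnegative integer eigenvalues. It vanishes only on $\ket S\in[1^4]$ and $\ket R\in[22]$. We call these two states \emph{low}, with projectors $s_x$ and $r_x$, and the other 254 states \emph{excited}. If $N_{\rm e}$ counts the excited plaquettes, then $H_0\ge N_{\rm e}$. Both low states are even under the two axial reflections. Under a $90^\circ$ rotation, $\ket S$ is odd and $\ket R$ is even.

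Let $\pi$ project onto $N_{\rm e}=0$. We compute
\begin{equation}\label{heffdef}
H_{\rm eff}=\pi\big[\lambda V-\lambda^2VH_0^{-1}(1-\pi)V\big]\pi .
\end{equation}
Write $\sw_{ij}=\frac14+\sum_AT_i^AT_j^A$, with 15 traceless generators satisfying ${\rm tr}\,T^AT^B=\delta_{AB}$. One of them is $T^\circ={\rm diag}(1,1,-1,-1)/2$. The only nonzero one-site matrix element between low states is $\bra RT_i^\circ\ket R=1/2$. The first-order energy of two adjacent plaquettes is thus $\lambda(1+r_xr_y)/2$.

For the second order, define the modes $T_\alpha=\frac12\sum_i\chi_\alpha(i)T_i$. Here $\chi_0=1$, $\chi_1=\pm1$ on the right and left edges, $\chi_2=\pm1$ on the top and bottom edges, and $\chi_3=\chi_1\chi_2$. The two bonds joining a plaquette to its right neighbor (primed) sum to
\begin{equation}\label{modes}
\tfrac12+\tfrac12\sum_A\big[(T_0^A+T_1^A)(T_0'^A-T_1'^A)+(T_2^A+T_3^A)(T_2'^A-T_3'^A)\big].
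\end{equation}
The following table lists the pairs $(w,\Delta)$, where $w$ is the squared norm of the component of $T_\alpha\ket S$ or $T_\alpha\ket R$ in which $h$ is raised by $\Delta$.
\[
\begin{array}{c|l|c|c|c}
\text{state}&\text{generators (number)}&\alpha=0&\alpha=1,2&\alpha=3\\\hline
S&\text{all (15)}&-&(\frac13,2)&(\frac13,4)\\
R&\text{u--d spin (3)}&-&(\frac13,4)&(\frac43,2)\\
R&F=\ket{\rm c}\bra{\rm u}\text{ and its analogs (4)}&(\frac12,0)&(\frac38,0),\ (\frac18,4)&(\frac12,2)
\end{array}
\]
To obtain it, note that a mode $\alpha\ne0$ maps $\ket S$ into $[211]$ and $\ket R$ into $[31]\oplus[211]$. Only $[31]$ occurs when just two flavors are present. Mode 0 commutes with $h$, mode 3 commutes with $\sw_{13}$ and $\sw_{24}$, and modes 1 and 2 are odd under $\sw_{13}\sw_{24}$. This fixes the values of $\Delta$.

The weights follow from the two-site correlations. In $\ket S$, $\av{T_iT_j}$ is $1/4$ for $i=j$ and $-1/12$ otherwise. For a spin generator in $\ket R$, it is $1/2$, $-1/3$, $1/6$ for equal, adjacent, and opposite sites. Also, $\av{F_i^\dagger F_j}=\delta_{ij}/2$ in $\ket R$. Finally, $\av{F_i^\dagger hF_j}$ is $-1/2$, $-1/4$, $0$ for equal, adjacent, and opposite sites. Mode 1 thus has total weight $1/2$ and first moment $-1/2$ on the levels $h=\mp2$, which gives $3/8$ and $1/8$.

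There are three kinds of second-order processes.

\emph{Two plaquettes are excited and return to their initial states.} Different generators and modes do not interfere, by flavor and reflection symmetry. Since $Q$ is conserved, the energy denominator is $\Delta+\Delta'$. By Eq.~(\ref{modes}), each generator contributes $-\frac14\lambda^2\sum ww'/(\Delta+\Delta')$, summed over $(\alpha,\alpha')\in\{0,1\}^2\cup\{2,3\}^2$. In units of $-\lambda^2$, the results are
\begin{align*}
SS:&\quad \tfrac{15}{36}\big(\tfrac14+\tfrac14+\tfrac16+\tfrac16+\tfrac18\big)=\tfrac{115}{288},\\
RR:&\quad \tfrac3{36}\big(\tfrac18+\tfrac18+\tfrac46+\tfrac46+\tfrac{16}4\big)=\tfrac{67}{144},\\
SR:&\quad \tfrac3{36}\big(\tfrac16+\tfrac16+\tfrac44+\tfrac18+\tfrac46\big)
+\tfrac4{12}\big[\tfrac14+2(\tfrac3{16}+\tfrac1{48})+\tfrac18+(\tfrac3{32}+\tfrac1{64})+\tfrac1{12}\big]=\tfrac{97}{192}.
\end{align*}

\emph{One plaquette is excited.} An RVB neighbor exerts the field $\lambda T_i^\circ/2$ on the two facing sites. This is a scalar on $\ket R$. On a singlet at $x$, the neighbors in the direction $\bm e$ together couple to mode 1 or 2 with strength $\lambda(r_{x+\bm e}-r_{x-\bm e})/2$. The energy is $-\lambda^2(r_{x+\bm e}-r_{x-\bm e})^2/24$.

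\emph{Adjacent $S$ and $R$ are interchanged.} In the intermediate state each plaquette contains one c or s atom and lies in $[211]$. By the table both have $h=-2$, so $H_0=2$. The amplitude is therefore $-\lambda^2\bra{RS}\sw\sw'\ket{SR}$, where $\sw$ and $\sw'$ are the two connecting exchanges. The product $\sw\sw'$ swaps the facing edges, so the outer edges keep their states. The only contribution has a u--d singlet on each outer edge, and a c--s singlet and a u--d singlet on the facing edges. The relevant component has squared amplitude $1/6$ in $\ket S$ and $3/4$ in $\ket R$. The plaquettes are mirror images, so the phases cancel and $\bra{RS}\sw\sw'\ket{SR}=1/8$.

With $a_x=\ket S\bra R_x$, we obtain
\begin{align}
H_{\rm eff}={}&\sum_{\av{xy}}\Big\{\frac\lambda2(1+r_xr_y)-\lambda^2\Big[\frac{115}{288}s_xs_y+\frac{97}{192}(s_xr_y+r_xs_y)+\frac{67}{144}r_xr_y\Big]\Big\}\notag\\
&-\frac{\lambda^2}{24}\sum_{x,\bm e}s_x(r_{x+\bm e}-r_{x-\bm e})^2-t\sum_{\av{xy}}(a_x^\dagger a_y+a_y^\dagger a_x).
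\end{align}
We use two particle descriptions, one for each window:
\begin{equation}\label{mu}
\begin{array}{l|c|c|c|c|l}
&\text{vacuum}&\text{particle}&\cN&g&\mu\\\hline
\text{lower}&S&R&Q&2/3&4D-2+\frac{85}{144}\lambda^2\\[2pt]
\text{upper}&R&S&M-Q&0&2-4D+2\lambda+\frac{23}{144}\lambda^2
\end{array}
\end{equation}
In each, $a_x=\ket{\rm vacuum}\bra{\rm particle}$ and $n_x=a_x^\dagger a_x$. The conserved charge satisfies $|\cN-N|\le2N_{\rm e}$. Let $N_{\rm p}=\sum_{\av{xy}}n_xn_y$. Substituting $s_x+r_x=1$ gives, on the low space,
\begin{equation}\label{heff}
H_{\rm eff}-4(D-\tfrac12)Q={\rm const}+\tfrac\lambda2N_{\rm p}+\lambda^2\Phi+tK_g-\mu\cN .
\end{equation}
Here $\Phi$ is a sum of adjacent products $n_xn_y$ and of products $n_{x-\bm e}n_xn_{x+\bm e}$, with bounded coefficients. In particular, $\pm\Phi\le CN_{\rm p}$.

\section{LOCAL UNITARY TRANSFORMATIONS}

The finite-order steps below follow Datta \emph{et al.}~\cite{DFFR}. The convergent step uses the idea of Kirkwood and Thomas \cite{KT} that an energy denominator compensates for the size of an excitation. One-particle bands were constructed by related methods in Refs.~\cite{DK,Yarotsky}. We need operator inequalities at all particle numbers, so we give the construction in full.

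Fix an orthonormal eigenbasis of $h_x$ and $P_x$ containing $\ket S$ and $\ket R$, and call its tensor products \emph{configurations}. Let $|\phi|_1$ be the $\ell^1$ norm of a vector in this basis. For an operator, let $|A|$ be the largest absolute row or column sum. This norm is submultiplicative and dominates the operator norm.

An \emph{interaction} is a family $A=\{A_X\}$, where $A_X$ acts on a connected set $X$ of plaquettes and commutes with $Q$. The family is required to be covariant under translations and $90^\circ$ rotations, and we also write $A$ for its sum. Put
\[
\|A\|_\kappa=\sum_{X\ni0}e^{\kappa|X|}|A_X| .
\]
We assign the commutator $[A_X,B_Y]$ to $X\cup Y$. Summing over overlapping sets and using $|X|e^{-\delta|X|}\le1/(e\delta)$ gives $\|[A,B]\|_{\kappa-\delta}\le2\delta^{-1}\|A\|_\kappa\|B\|_\kappa$. Applying this $m$ times with $\delta/m$, we get
\begin{equation}\label{comm}
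\|{\rm ad}_A^mB\|_{\kappa-\delta}/m!\le(6\|A\|_\kappa/\delta)^m\|B\|_\kappa .
\end{equation}
Terms with $|X|\ge L/2$ are discarded whenever they arise. By the bounds below, their total operator norm vanishes as $L\to\infty$, and we suppress this error. The retained terms do not depend on $L$.

Call a finite-range Hermitian interaction \emph{inert} if each term annihilates all low configurations of its support. An inert interaction $\cI$ satisfies $\pm\cI\le\|\cI\|_0N_{\rm e}$.

\paragraph{Finite-order steps.}
Let $\pi_X$ project onto the low configurations of $X$, and let $H_{0,X}$ be the part of $H_0$ in $X$. Conjugation by $e^\Gamma$, with
\[
\Gamma_X=H_{0,X}^{-1}(1-\pi_X)A_X\pi_X-{\rm h.c.},
\]
removes the off-diagonal blocks of a term $A_X$ at its leading order. We do this for the terms of order $\lambda$, and then for those of order $\lambda^2$. The surviving terms of these orders commute with their $\pi_X$, and on the low space they sum to Eq.~(\ref{heffdef}).

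Each such term is a normal-ordered polynomial in $a_x^\dagger,a_x$ plus an inert term. Normal-ordered monomials are linearly independent on the low space, so the polynomial part is given by Eq.~(\ref{heff}). Hence $H$ is unitarily equivalent to
\begin{equation}\label{form}
{\rm const}+H_0+\cI+\tfrac\lambda2N_{\rm p}+\lambda^2\Phi+tK_g-\mu\cN+\cR .
\end{equation}
Here $\cI$ is inert of norm $O(\lambda)$, and $\|\cR\|_{15}=O(\lambda^3)$ by Eq.~(\ref{comm}). Neither they nor the unitary depend on $D$.

For the plateau we make one more step. A hop between $x$ and $y$ that has an excited plaquette among the six other neighbors is inert, and we put it into $\cI$. Any other hop changes $N_{\rm p}$ by an integer $j$, and we call it \emph{resonant} if $j=0$. This notion is the same in both descriptions. Dividing the nonresonant matrix elements by $\lambda j/2$ gives a generator of norm $O(\lambda)$ that removes them. It commutes with $H_0$, and its commutator with $\cI$ is inert. All other new terms are $O(\lambda^3)$. Thus $H$ is also equivalent to ${\rm const}+H^{\rm res}(\mu)+\cR$, where
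\begin{equation}\label{res}
H^{\rm res}(\mu)=H_0+\cI+\tfrac\lambda2N_{\rm p}+\lambda^2\Phi+tK_g^{\rm res}-\mu\cN .
\end{equation}
The operator $K_g^{\rm res}$ contains only resonant hops, and the new $\cI$ and $\cR$ obey the same bounds.

\paragraph{Convergent step.}
Call a bond a \emph{defect} unless it joins an $S$ to an $R$, and let $N_{\rm d}$ count the defects. We consider three choices of \emph{reference configurations}, each with a diagonal operator $G$ that annihilates them.
\begin{itemize}
\item[(a)] The vacuum, with $G=H_0$.
\item[(b)] The configurations with one particle and vacuum elsewhere, with $G=H_0$. In this case we admit only terms that annihilate the vacuum of their support from both sides. All operations below preserve this property.
\item[(c)] The two checkerboards, with $G=H_0+\frac\lambda4\sum_{\av{xy}}(s_xs_y+r_xr_y)\ge\frac\lambda4N_{\rm d}$.
\end{itemize}
Let $p_X$ project onto the reference configurations of $X$. A Hermitian term is \emph{good} if it annihilates them in cases (a) and (c), or if it commutes with $p_X$ in case (b).

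We also require $A_X$ to commute with $s_x$ and $r_x$ whenever $x\in X$ has a neighbor outside $X$. This is a version of the strong support of Ref.~\cite{Else}, and commutators preserve it. We arrange it initially by adding to each support its neighbors, which multiplies $|X|$ by at most five. It implies $[G,A_X]=[G_X,A_X]$, where $G_X$ consists of the terms of $G$ inside $X$.

\begin{lemma}\label{dress}
Let $\kappa=1$ or $2$. Let $W$ be good with $\|W\|_{\kappa+1}=O(\lambda)$, and let $\cR$ be Hermitian with $\|\cR\|_{\kappa+1}=O(\lambda^3)$. In case (c), assume that $W$ is inert up to a good interaction of norm $O(\lambda^2)$. Then there is a unitary $U$ commuting with $Q$ such that
\begin{equation}
U(G+W+\cR)U^\dagger=G+W+W'+\zeta M+\zeta'Q ,
\end{equation}
where $W'$ is good and $\|W'\|_\kappa+|\zeta|+|\zeta'|=O(\lambda^3)$. In cases (a) and (b), $\zeta'=0$. Moreover, $\|UOU^\dagger-O\|\le C\lambda\|O\|$ for any operator $O$ on two plaquettes.
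\end{lemma}

\begin{proof}
\emph{Splitting.} For a Hermitian term $A_X$ and a reference configuration $\vartheta$ of $X$, put $\beta_\vartheta=(1-p_X)A_X\vartheta$. The \emph{bad part} of $A_X$ is $B_X=\sum_\vartheta\ket{\beta_\vartheta}\bra\vartheta+{\rm h.c.}$ We measure it by
\[
[\![A]\!]_\kappa=\frac1M\sum_Xe^{\kappa|X|}\sum_\vartheta|\beta_\vartheta|_1\le2\|A\|_\kappa .
\]
In case (b), $A_X-B_X$ is good. In case (a) it becomes good after we subtract a constant.

In case (c), the boundary condition on $A_X$ forbids matrix elements between the two checkerboards. We subtract the operator $c_X+c_X'\sum_{x\in X}(-1)^{x_1+x_2}(2P_x-1)$ that has the same two diagonal elements as $A_X$. Its norm is at most $C|A_X|$. The sum of the subtracted operators is translation invariant and affine in the $P_x$, so it has the form $\zeta M+\zeta'Q$. Such terms commute with all our generators and are set aside.

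\emph{Generator.} Suppose the current Hamiltonian is $G+\widetilde W+B$, where $B$ is bad and $\widetilde W$ satisfies the hypotheses on $W$ in the current norm. Put
\[
\phi_\vartheta=G_X^{-1}\beta_\vartheta,\qquad
\Gamma_X=\sum_\vartheta\ket{\phi_\vartheta}\bra\vartheta-{\rm h.c.}
\]
Every configuration $\sigma$ occurring in $\beta_\vartheta$ has $G_X(\sigma)\ge\lambda/4$. In cases (a) and (b), charge conservation forces $\sigma$ to contain an excited plaquette. In case (c), it contains a defect or an excited plaquette because $X$ is connected. We have $[\Gamma,G]=-B$, and hence
\begin{equation}\label{step}
e^\Gamma(G+\widetilde W+B)e^{-\Gamma}=G+\widetilde W+[\Gamma,\widetilde W]
+\sum_{m\ge2}\frac{{\rm ad}_\Gamma^m\widetilde W}{m!}
+\sum_{m\ge1}\frac{m\,{\rm ad}_\Gamma^mB}{(m+1)!}.
\end{equation}

\emph{Linear estimate.} At the current value $\kappa'$ of the decay rate, we claim that
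\begin{equation}\label{lin}
\big[\!\big[\,[\Gamma,\widetilde W]\,\big]\!\big]_{\kappa'}\le C\lambda[\![B]\!]_{\kappa'} .
\end{equation}
Extend $\sigma$ outside $X$ by the vacuum in cases (a) and (b), and by the checkerboard $\vartheta$ in case (c). Then $G(\sigma)=G_X(\sigma)$, and we first show that
\begin{equation}\label{rel}
\sum_Ye^{\kappa'|Y|}\,|\widetilde W_Y\sigma|_1\le C\lambda\,G(\sigma).
\end{equation}
In cases (a) and (b), a set $Y$ contributes only if it contains a non-vacuum plaquette of $\sigma$. Since $\cN(\sigma)\le1$ and $N_{\rm e}(\sigma)\ge1$, there are at most $3N_{\rm e}(\sigma)\le3G(\sigma)$ such plaquettes. In case (c), the inert part contributes at most $C\lambda N_{\rm e}(\sigma)$. Any other contributing set contains an endpoint of a defect, so the rest is at most $C\lambda^2N_{\rm d}(\sigma)\le C\lambda G(\sigma)$. This proves Eq.~(\ref{rel}).

The factor $G(\sigma)$ cancels the denominator in $\phi_\vartheta$. The terms $\widetilde W_Y\Gamma_X\vartheta$ therefore obey Eq.~(\ref{lin}). The terms $\Gamma_X\widetilde W_Y\vartheta$ vanish in cases (a) and (c). In case (b), $\widetilde W_Y$ must bring the particle to some $y\in X\cap Y$. Summing over $Y\ni y$ and over the initial position gives at most $\|\widetilde W\|_{\kappa'}\sum_y|\phi_y|_1$. This also obeys Eq.~(\ref{lin}), because $G_X\ge1$ on $\beta_y$.

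\emph{Iteration.} Start by splitting $\cR$. At step $j$, apply Eq.~(\ref{step}) and split the new terms. Let $\kappa_j=\kappa+2^{-j}$, $\delta_j=2^{-j-2}$, and $b_j=[\![B_j]\!]_{\kappa_j}$, so that $b_0=O(\lambda^3)$. In the norm with rate $\kappa_j-\delta_j$, we have $\|B_j\|\le b_j/\delta_j$ and $\|\Gamma_j\|\le4b_j/(\lambda\delta_j)$. As long as $4^jb_j/\lambda$ is small, Eqs.~(\ref{comm}) and (\ref{lin}) give
\begin{align*}
b_{j+1}&\le C\lambda b_j+C\,16^jb_j^2/\lambda,\\
\|W_{j+1}-W_j\|_{\kappa_{j+1}}&\le C\,4^jb_j+C\,16^jb_j^2/\lambda .
\end{align*}
The increments of $\zeta$ and $\zeta'$ obey the second bound too. By induction, $b_j\le32^{-j}b_0$ and $\|W_j-W\|_{\kappa_j}=O(\lambda^3)$, so the hypotheses persist at every step. The good parts and the product of the $e^{\Gamma_j}$ converge. The last assertion follows from $\|[\Gamma_j,O]\|\le4\|\Gamma_j\|_0\|O\|$ and $\sum_j\|\Gamma_j\|_0=O(\lambda^2)$.
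\end{proof}

The finite-order generators have norm $O(\lambda)$, so the last assertion of the lemma also holds with those steps included. From now on, $U$ denotes the complete transformation.

\section{CHECKERBOARD PLATEAU AND EQUATION OF STATE}

\paragraph{Bounds on $z_g$.}
Since $N\le M/2$ for hard squares, $\cE_g(z)-(g-z/2)$ is nonpositive and nondecreasing. Removing a particle from the checkerboard changes the diagonal energy by $z-4g$. A positive density of distant vacancies therefore shows that $z_g\ge4g$.

Conversely, a hard-square configuration with $N=M/2-v$ has $4v$ bonds with both ends empty. Each allowed hop ends at an empty site with exactly one occupied neighbor, and that site belongs to three such bonds. There are thus at most $8v/3$ hops, and the hopping term is bounded below by $-8v/3$. A particle at $x$ lacks a partner at $x+2\bm e$ only if the bond $(x+\bm e,x+2\bm e)$ is empty. The number of interacting pairs is therefore at least $2N-4v=M-6v$. Altogether,
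\[
K_g-zN-M(g-z/2)\ge(z-\tfrac83-6g)\,v ,
\]
which proves Eq.~(\ref{zg}).

\paragraph{Reduction to hard squares.}
Let $Z=N_{\rm e}+N_{\rm p}$. On the subspace $Z=0$, $H^{\rm res}(tz)$ is exactly the hard-square Hamiltonian $t(K_g-zN)$. On the full space, for bounded $z$, we claim that
\begin{equation}\label{hs}
H^{\rm res}(tz)\ge Mt\,\cE_g(z)+\tfrac\lambda4Z-o(M).
\end{equation}
Indeed, $H_0+\cI-tz(\cN-N)\ge N_{\rm e}/2$. The term $\lambda^2\Phi$ and the hops of particles that have an adjacent particle are bounded by $C\lambda^2N_{\rm p}$. The remaining hops conserve the set consisting of the excited plaquettes and the particles with an adjacent particle. This set has at most $2Z$ elements. Fix it, together with the states on it, and replace it by vacuum. This embeds the sector isometrically in the hard-square space. Only terms within a bounded distance of the set are altered, at a cost of at most $CtZ$. The term $\lambda N_{\rm p}/2+N_{\rm e}/2$ absorbs all these errors, which proves Eq.~(\ref{hs}).

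Since $\|\cR\|\le C\lambda^3M$, the ground-state energy density of $H^{\rm res}(tz)+\cR$, divided by $t$, is $\cE_g(z)+O(\lambda)$. Derivatives of convergent concave functions converge wherever the limit is differentiable. With Eq.~(\ref{mu}), this proves (v).

\paragraph{The plateau.}
The operators $H_0+\lambda N_{\rm p}/2$ and $G$ of case (c) differ by $\lambda(\cN-M/2)$ and an inert interaction of norm $O(\lambda)$. Resonant hops and the terms of $\Phi$ annihilate the checkerboards. The term proportional to $g$ is made good by the subtraction in the proof of Lemma~\ref{dress}. We may thus apply the lemma in case (c), once for both descriptions.

The two checkerboards become eigenstates of $UHU^\dagger$. Their common energy $ME_{\rm cb}(D)$ is affine in $D$, with $E_{\rm cb}'=-2$. In either description,
\begin{equation}\label{cb}
UHU^\dagger-ME_{\rm cb}(D)=H^{\rm res}(\mu)-M(tg-\mu/2)+\cR',\qquad
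\pm\cR'\le C\lambda^3N_{\rm d}.
\end{equation}
The bound holds because the terms of $W'$ annihilate the checkerboards and because $Q-M/2=\frac14\sum_{\av{xy}}(P_x+P_y-1)$. Counting the bonds attached to particles also gives
\[
|N_{\rm d}-4(M/2-\cN)|\le CZ .
\]

Take $\mu=tz_g+\eta$ with $\eta=C_1\lambda^3$. Equation (\ref{hs}) at $z=z_g$ bounds the right side of Eq.~(\ref{cb}) below by
\[
(\lambda/4-C\eta)Z+(\eta/4-C\lambda^3)N_{\rm d}-o(M).
\]
For a sufficiently large constant $C_1$, we conclude that
\begin{equation}\label{coer}
UHU^\dagger-ME_{\rm cb}(D)\ge\lambda^3N_{\rm d}-o(M).
\end{equation}
So $E_0=E_{\rm cb}$ at these two fields, one for each description.

Next take $\mu=tz_g-\eta$. As a trial state, use a hard-square ground state at $z=z_g-\eta/(2t)$. In this state $N_{\rm d}=4(M/2-N)$, and the expectation of Eq.~(\ref{cb}) is at most
\[
Mt\,[\cE_g(z)-g+z/2]-(\eta/2-4C\lambda^3)\av{M/2-N}+o(M).
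\]
The first term is negative and extensive by the definition of $z_g$, and the second is nonpositive. Hence $E_0<E_{\rm cb}$ at these two fields.

The function $E_0-E_{\rm cb}$ is concave and nonpositive, so its zero set is an interval $[D_2,D_3]$. We have shown that its endpoints lie at $\mu=tz_g+O(\lambda^3)$. By Eq.~(\ref{mu}), this gives $D_2$ and $D_3$ in Eq.~(\ref{fields}). Concavity yields $P=1/2$ inside the interval, $P<1/2$ below it, and $P>1/2$ above it.

At $D_2$ and $D_3$, the left side of Eq.~(\ref{coer}) is at least $-o(M)$. It is affine in $D$. Interpolation therefore gives Eq.~(\ref{coer}) at every $D\in(D_2,D_3)$, with some positive coefficient in place of $\lambda^3$. Ground states of $UHU^\dagger$ thus have $\av{N_{\rm d}}=o(M)$. For fixed $\bm d$, their averaged correlation in Eq.~(\ref{lro}) tends to $(-1)^{d_1+d_2}$. Undoing $U$ changes it by at most $C\lambda$, uniformly in $\bm d$. This proves (iv).

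\section{DILUTE PAIR GAS AND CONTINUOUS TRANSITIONS}

Let $a_k=L^{-1}\sum_xe^{-ik\cdot x}a_x$, and define
\[
T[f]=\sum_kf(k)\,a_k^\dagger a_k,\qquad \omega(k)=4-2\cos k_1-2\cos k_2 .
\]
The operator $T[f]$ is monotone in $f$. The $a_x$ commute and square to zero, so
\[
4a_{x-\bm d}\,a_x=(a_{x+\bm d}+2a_x-a_{x-\bm d})(a_{x+\bm d}-2a_x+a_{x-\bm d}).
\]
The first factor on the right has norm at most 4. Also, $2-2\cos(k\cdot\bm d)\le|\bm d|^2\omega(k)$. For $\bm d\ne0$, it follows that
\begin{equation}\label{pair}
\sum_xn_{x-\bm d}\,n_x\le T\big[(2-2\cos k\cdot\bm d)^2\big]\le|\bm d|^4\,T[\omega^2].
\end{equation}

\paragraph{Exact band and comparison inequalities.}
Start from Eq.~(\ref{form}), with $W=\cI+\lambda N_{\rm p}/2+\lambda^2\Phi+tK_g$. Apply Lemma~\ref{dress} in case (a) with $\kappa=2$. Then apply it in case (b) with $\kappa=1$ to the resulting remainder. This replaces $\cR$ by a constant and an interaction $W'$ with $\|W'\|_1=O(\lambda^3)$. The terms of $W'$ annihilate the vacuum and preserve the one-particle space.

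From each $W_X'$, extract the quadratic operator $\sum_{x,y\in X}\bra xW_X'\ket y\,a_x^\dagger a_y$, where $\ket x$ has one particle at $x$. The rest has norm at most $(1+|X|)|W_X'|$. It vanishes unless $X$ contains an excited plaquette or two particles. By Eq.~(\ref{pair}), the sum of these rests is bounded above and below by
\[
\pm C\lambda^3\Big(N_{\rm e}+\sum_{x\ne y}e^{-|x-y|/2}n_xn_y\Big),
\quad\text{and hence by}\quad
\pm C\lambda^3\big(N_{\rm e}+T[\omega^2]\big).
\]
The quadratic operators combine with the hopping in $tK_g$ to give $T[\varepsilon]$, where
\[
\varepsilon(k)=-4t+t\,\omega(k)+\sum_{\bm d}\tau(\bm d)e^{ik\cdot\bm d},\qquad
|\tau(\bm d)|\le C\lambda^3e^{-|\bm d|}.
\]
Hermiticity and rotation covariance make $\tau$ real and even, and make the Hessian of $\varepsilon$ at $k=0$ isotropic. Therefore
\begin{equation}\label{band}
\varepsilon(0)=-4t+O(\lambda^3),\qquad
|\varepsilon(k)-\varepsilon(0)-t_*\omega(k)|\le C\lambda^3\omega(k)^2,\qquad
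t_*=t+O(\lambda^3).
\end{equation}
Here $t_*$ is $t_1$ in the lower description and $t_4$ in the upper one.

Put $\nu=\mu-\varepsilon(0)$, and let $\widetilde H$ be $UHU^\dagger$ minus its vacuum eigenvalue. The terms $\lambda N_{\rm p}/2+\lambda^2\Phi$ and $tg\sum n_xn_{x+2\bm e}$ are nonnegative. By Eq.~(\ref{pair}), they are at most $C\lambda T[\omega^2]$. For $|\nu|\le\lambda$, we obtain
\begin{align}
\widetilde H&\ge(1-C\lambda)N_{\rm e}+T[t_*\omega-C\lambda^3\omega^2]-\nu N,\label{low}\\
\pi\widetilde H\pi&\le\pi\big(T[t_*\omega+C\lambda\omega^2]-\nu N\big)\pi .\label{up}
\end{align}
Since $\omega\le8$, the dispersion in Eq.~(\ref{low}) is at least $t_*\omega/2$. The vacuum is thus a ground state for $-\lambda\le\nu\le0$.

Define $D_1$ and $D_4$ by $\nu=0$. Equations (\ref{mu}) and (\ref{band}) give their values in Eq.~(\ref{fields}). The imbalance is nondecreasing, odd in $D$, and at most 1. Hence $P=0$ on all of $[0,D_1)$, and $P=1$ for all $D>D_4$.

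At $\nu=0$, the states $a_k^\dagger\ket{\rm vacuum}$ are eigenstates of $\widetilde H$ with energy $\varepsilon(k)-\varepsilon(0)$. The width of this band is $8t+O(\lambda^3)$. If the total number $2(M-Q)$ of c and s atoms is odd, then $N_{\rm e}\ge1$, and Eq.~(\ref{low}) gives an energy of at least $1-C\lambda$. This proves (iii).

\paragraph{The dilute limit.}
We use the following theorem of Lieb and Yngvason \cite[Theorem 3.2]{LY}. Consider bosons in two dimensions with Hamiltonian $-\sum_i\Delta_i+\sum_{i<j}v(|\xi_i-\xi_j|)$, where $v\ge0$ is fixed, nonzero, and of finite range. In the thermodynamic limit, for any of the usual boundary conditions, the ground-state energy density is $(1+o(1))\,4\pi\rho^2/|\ln\rho|$ as the density $\rho\to0$. The next lemma transfers this result to our lattice dispersions.

\begin{lemma}\label{gas}
Let $f=\omega+A\omega^2$ with fixed $A>-1/8$. For hard-core bosons, the ground-state energy density of $T[f]-\nu N$ is $-(1+o(1))\,\nu^2|\ln\nu|/(16\pi)$ as $\nu\downarrow0$.
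\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$. In this proof, constants may depend on $A$ and $\eta$.

\emph{Lower bound.} The function $f$ is positive away from $k=0$ and equals $|k|^2+O(|k|^4)$ near it. We can therefore choose finitely many points $k_j\in2\pi\mathbb Q^2$, one of them zero, and smooth real functions $\chi_j$ with $\sum_j\chi_j^2=1$, such that each $\chi_j$ is supported in a small disc about $k_j$ on which
\[
f(k)\ge(1-\eta)|k-k_j|^2 .
\]
Take $L$ to be a multiple of the denominators of the $k_j/2\pi$. The map
\[
\iota:\ e^{ik\cdot x}\mapsto\big(\chi_j(k)\,e^{i(k-k_j)\cdot\xi}\big)_j
\]
is an isometry from lattice functions to multicomponent functions on the continuum torus of side $L$. By Poisson summation, its kernel $\iota_j(\xi,x)$ decays faster than any power of $|\xi-x|$, uniformly in $L$.

Let $\psi$ be a normalized hard-core state of $N$ particles. Let $\Psi$ be the pointwise norm of $\iota^{\otimes N}\psi$ over the component indices. Then $\Psi$ is a normalized symmetric function. Taking the norm does not increase the gradient, so
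\[
\|\nabla\Psi\|^2\le(1-\eta)^{-1}\av{T[f]}_\psi .
\]
By the Cauchy--Schwarz inequality, the pair density of $\Psi$ at $(\xi,\xi')$ satisfies
\[
\sum_{j,j'}\Big\|\sum_{x,y}\iota_j(\xi,x)\,\iota_{j'}(\xi',y)\,a_xa_y\psi\Big\|^2
\le C\sum_{j,j'}\sum_{x\ne y}|\iota_j(\xi,x)\,\iota_{j'}(\xi',y)|\,\av{n_xn_y}_\psi .
\]
Integrate over $|\xi-\xi'|\le1$ and use Eq.~(\ref{pair}). The expected number of pairs within unit distance is then at most
\[
C\sum_{x\ne y}|x-y|^{-8}\av{n_xn_y}_\psi\le C\av{T[\omega^2]}_\psi\le C_2\av{T[f]}_\psi .
\]
Choose $v=\eta/C_2$ on the unit disc and $v=0$ outside. The continuum energy of $\Psi$ is at most $[(1-\eta)^{-1}+\eta]\av{T[f]}_\psi$.

Now pass to a subsequence of volumes along which the ground-state density converges, and apply the Lieb--Yngvason theorem. The continuum energy density is convex and positive for $\rho>0$, so only densities tending to zero matter as $\nu\to0$. For such densities, $4\pi\rho^2/|\ln\rho|-\nu\rho$ is at least $-\nu^2|\ln\nu|/(16\pi)$ if $\rho\ge\nu$, and at least $-\nu^2$ otherwise. Letting $\nu\to0$ and then $\eta\to0$ gives the lower bound.

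\emph{Upper bound.} We may assume $A\ge0$. With lattice derivatives, the one-particle quadratic form is
\[
\mathcal F(\phi)=\|\nabla\phi\|^2+A\|\Delta\phi\|^2\le C\|\nabla\phi\|^2 .
\]
In a box of large side $\ell$, put $m=\lfloor\ln^2\ell\rfloor$ particles, and set $b=\ell/m^3$. By rescaling a smooth function, choose a normalized $\phi\ge0$, supported away from the boundary, with $\phi^2\le(1+\eta)\ell^{-2}$ and $|\nabla\phi|\le C\ell^{-2}$. We use the Jastrow state
\[
\psi=\prod_i\phi(x_i)\prod_{i<j}[1-w(x_i-x_j)],\qquad
w(x)=\Big(1-\frac{\ln(1+|x|)}{\ln b}\Big)_+ .
\]
It satisfies the hard-core condition, and $\|\psi\|^2\ge1-Cm^2b^2/\ell^2=1-O(m^{-4})$. Direct summation gives $\|\nabla w\|^2=2\pi/\ln b+O(\ln^{-2}b)$ and $\|\Delta w\|^2=O(\ln^{-2}b)$. Write $w_j=w(\cdot-x_j)$. Dropping the pair factors that do not involve particle 1 gives
\[
\bra\psi T[f]\ket\psi\le m\,\mathbb E\,\mathcal F\Big(\phi\prod_{j\ge2}(1-w_j)\Big),
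\]
where $x_2,\dots,x_m$ are independent with distribution $\phi^2$.

With probability $O(m^{-4})$, two of these points are within distance $3b$. On that event we use $\mathcal F\le Cm^2\ell^{-2}$, and the contribution is negligible. Otherwise the argument of $\mathcal F$ is $\phi-\sum_j\phi w_j$, with separated supports, so
\[
\mathcal F^{1/2}\le\mathcal F(\phi)^{1/2}+\Big(\sum_j\mathcal F(\phi w_j)\Big)^{1/2}.
\]
Here $\mathcal F(\phi)=O(\ell^{-2})$. Replacing $\phi$ by $\phi(x_j)$ on the support of $w_j$ gives
\[
\mathcal F(\phi w_j)^{1/2}\le\phi(x_j)\,\mathcal F(w)^{1/2}+Cb\,\ell^{-2}.
\]
Since $m/\ln\ell\to\infty$ and $\ln b\sim\ln\ell$, the energy of the box is at most $(1+\eta+o(1))\,2\pi m^2/(\ell^2\ln\ell)$.

Tile the lattice with such boxes. The density is $\rho=m/\ell^2$, and the energy density is at most $(1+\eta+o(1))\,4\pi\rho^2/|\ln\rho|$. Choosing $\ell$ so that $\rho\sim\nu|\ln\nu|/(8\pi)$, and then letting $\eta\to0$, gives the upper bound.
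\end{proof}

We now fix $\lambda$ and return to Eqs.~(\ref{low}) and (\ref{up}). The right side of Eq.~(\ref{low}) conserves the positions and states of the excited plaquettes. These only forbid some sites to the particles, so they cannot lower the energy. Lemma~\ref{gas} thus applies to both bounds, after division by $t_*$. The two values of $A$ differ, but the result does not depend on $A$. The ground-state energy density of $\widetilde H$ is therefore
\begin{equation}
-(1+o(1))\,\frac{\nu^2|\ln\nu|}{16\pi t_*}\qquad(\nu\downarrow0).
\end{equation}
This function is concave in $\nu$. Its one-sided derivatives lie between the difference quotients from $\nu$ to $(1\pm\eta)\nu$. Letting $\nu\to0$ and then $\eta\to0$, we find that the density of $\cN$ is
\[
(1+o(1))\,\frac{\nu|\ln\nu|}{8\pi t_*}.
\]
In the lower description this density is $P$, and $\nu=4(D-D_1)$. In the upper one it is $1-P$, and $\nu=4(D_4-D)$. This proves (ii). By monotonicity, $P>0$ for all $D>D_1$ and $P<1$ for all $D<D_4$, which completes the proof of (i).

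\begin{thebibliography}{99}
\bibitem{Nikuni} T. Nikuni, M. Oshikawa, A. Oosawa, and H. Tanaka, Phys. Rev. Lett. \textbf{84}, 5868 (2000).
\bibitem{Mila} F. Mila, Eur. Phys. J. B \textbf{6}, 201 (1998).
\bibitem{Totsuka} K. Totsuka, Phys. Rev. B \textbf{57}, 3454 (1998).
\bibitem{Schick} M. Schick, Phys. Rev. A \textbf{3}, 1067 (1971).
\bibitem{SSS} S. Sachdev, T. Senthil, and R. Shankar, Phys. Rev. B \textbf{50}, 258 (1994).
\bibitem{Taie} S. Taie, R. Yamazaki, S. Sugawa, and Y. Takahashi, Nat. Phys. \textbf{8}, 825 (2012).
\bibitem{MMFY} Y. Miyazaki, G. Marmorini, N. Furukawa, and D. Yamamoto, arXiv:2205.11155.
\bibitem{Kaneko} R. Kaneko, S. Goto, and I. Danshita, arXiv:2407.05556.
\bibitem{HZ} C. L. Henley and N.-G. Zhang, arXiv:cond-mat/0001411; N.-G. Zhang and C. L. Henley, arXiv:cond-mat/0206421 and arXiv:cond-mat/0207571.
\bibitem{Wan} Z.-Q. Wan, H. Jiang, X. Zou, S. Zhang, and S.-K. Jian, arXiv:2604.14289.
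\bibitem{LY} E. H. Lieb and J. Yngvason, J. Stat. Phys. \textbf{103}, 509 (2001); arXiv:math-ph/0002014.
\bibitem{DFFR} N. Datta, R. Fern\'andez, J. Fr\"ohlich, and L. Rey-Bellet, Helv. Phys. Acta \textbf{69}, 752 (1996).
\bibitem{KT} J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. \textbf{88}, 569 (1983).
\bibitem{DK} N. Datta and T. Kennedy, J. Stat. Phys. \textbf{108}, 373 (2002).
\bibitem{Yarotsky} D. A. Yarotsky, arXiv:math-ph/0411042.
\bibitem{Else} D. V. Else, P. Fendley, J. Kemp, and C. Nayak, Phys. Rev. X \textbf{7}, 041062 (2017).
\end{thebibliography}

\end{document}
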